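\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bs}{{\boldsymbol{\sigma}}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}

\begin{document}
\title{A Short Proof of the Sensing Capacity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rachlin, Negi and Khosla gave a lower bound on the number of target positions per sensor
that a noisy sensor network can detect within a prescribed Hamming distortion. Their proof
builds a Gallager error exponent for dependent codewords, sorts its terms by joint type,
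and differentiates it. This paper proves their theorem with a typical set detector and one
union bound over Hamming distance. The step that makes this possible is an entrywise
inequality: up to a factor close to one, the joint type of two nearly balanced binary
vectors is dominated by a symmetric joint type. The proof needs no tilting, no
differentiation and no enumeration of joint types. The resulting bound is an infimum over
one real parameter and is at least as large as the original. The same detector also gives
the companion theorem for sensors with contiguous fields of view.
\end{abstract}

\section{Introduction}

A chemical sensor array must decide which of many substances are present in a sample,
although each of its elements reacts to only a few of them. A field of seismic sensors must
decide which of many sites are occupied, although each sensor hears only its surroundings.
In both cases the unknown is a long binary vector, and every measurement is a noisy
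function of a few of its entries. The designer wants to know how many measurements suffice
to get most of the entries right.

Rachlin, Negi and Khosla \cite{RNK04,RNK09} made this question precise by defining the
\emph{sensing capacity}. Their main theorem \cite[Theorem 1]{RNK09} bounds it from below by
the smallest value of a ratio, with a Kullback-Leibler distance in the numerator and a
difference of entropies in the denominator. In their proof the numerator appears only at
the last step, as the derivative of an error exponent. We give a direct proof in which both
parts of the ratio have a meaning from the start. The numerator measures how rarely a wrong
vector fits the data, and the denominator measures how many such vectors there are.

\section{Sensor Networks and Typical Set Decoding}

Shannon's decoder \cite{Shannon48,Cover91} looks for a codeword that is jointly typical
with the channel output. A wrong codeword is independent of the output, so their letter
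pairs are i.i.d.\ with law $P_XP_Y$. They look like a sample from the correct law
$P=P_{XY}$ with probability about $2^{-nD(P\|P_XP_Y)}$.

In a sensor network, similar states have similar codewords, and a wrong codeword is no
longer independent of the output. However, Shannon's estimate only needs independence
\emph{from one sensor to the next}. If the sensors are wired independently, then for a
fixed true state and a fixed candidate the letter pairs are still i.i.d., with some law
$Q$. The candidate passes the test with probability about $2^{-nD(P\|Q)}$.

The law $Q$ depends on the joint type of the two states. We remove this complication by
having the detector discard candidates that are not nearly half zeros and half ones. For
the remaining candidates, $Q$ is bounded in terms of the Hamming distance alone, and a
binomial coefficient does the counting.

\section{Main Results and Related Work}

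Section \ref{sec.arb} proves the sensing capacity theorem for the arbitrary connections
model, for every range, sensing function, noise law and distortion. Section \ref{sec.cont}
applies the same detector to the contiguous connections model \cite[Theorem 2]{RNK09}.
Section \ref{sec.arb} does not depend on Section \ref{sec.cont}, and neither uses a result
of \cite{RNK09}.

The sensing capacity was introduced in \cite{RNK04}. \cite{RNK05a} treats localized
sensors, \cite{RNK05b} treats Markov random fields, and \cite{RNK09} gives the formulation
used here. The only earlier proof of the theorem that we know is the one given by these
authors, which adapts Gallager's method \cite{Gallager68}. It raises partial union bounds
for the maximum-likelihood detector to a power $\rho$, applies Jensen's inequality, and
tilts the likelihood ratios by $1/(1+\rho)$. It then counts types and joint types
\cite{Csiszar98}, forms a min-min-max exponent, and differentiates at $\rho=0$. The proof
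in Section \ref{sec.arb} takes none of these steps.

Several neighboring models have been studied. \cite{Aeron07} bounds the sensing capacity of
linear sensors in Gaussian noise. \cite{Atia09} analyzes noisy group testing by error
exponents, and \cite{Scarlett15} analyzes support recovery by thresholding information
densities. For observations on sparse random graphs, \cite{Abbe13} proves concentration of
the conditional entropy and \cite{Coja20} computes the limiting mutual information, in each
case under conditions on the observation law.

Our method is closest to the typical pairs analysis of \cite{Aji01}, which combines
Shannon's decoder with the weight enumerator of a linear code, and to \cite{Akcakaya07},
which combines a typicality decoder with a union bound over overlaps in compressive
sampling. Both rely on a linear encoder. In contrast, the sensing function here is
arbitrary, and the balance test together with inequality (\ref{eq.dom}) takes the place of
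linearity. The multiplicative form of typicality that we use comes from \cite{Orlitsky01}.
Estimate (\ref{eq.typ}) and Lemma \ref{lem.pairs} are standard, and we prove them for
completeness.

\section{Sensing Capacity of the Arbitrary Connections Model}
\label{sec.arb}

Logarithms are binary. We write $H$ for entropy, $h$ for the binary entropy function,
$D(P\|Q)$ for the Kullback-Leibler distance, and $Q^n$ for the law of $n$ independent
samples from $Q$.

\subsection{Arbitrary Connections Model}

The target vector $\bV$ is uniform on $\{0,1\}^k$. There are $n$ sensors, and sensor $\ell$
is wired to $c$ positions $t_{\ell1},\ldots,t_{\ell c}$, with repetition allowed. For a
fixed sensing function $\Psi:\{0,1\}^c\to\cx$, its ideal output on a vector $\bu$ is
$X_\ell(\bu)=\Psi(u_{t_{\ell1}},\ldots,u_{t_{\ell c}})$. The ideal outputs $X_\ell(\bV)$
pass independently through a channel $W(y|x)$, giving observations $Y_\ell\in\cy$. We take
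$\cx$ to be the image of $\Psi$ and $\cy$ to be finite. Section \ref{sec.ext} covers
countably infinite $\cy$.

A detector sees the wiring and the observations, and outputs a vector in $\{0,1\}^k$. It
errs if this vector differs from $\bV$ in at least $Dk$ positions, where $D\in[0,1]$ is the
distortion.

\subsection{Sensing Capacity Definitions}

A rate $R>0$ is \emph{achievable} if there are networks and detectors with
$k=\lceil nR\rceil$ whose error probability tends to zero as $n\to\infty$. The sensing
capacity $C(D)\in[0,\infty]$ is the largest number below which all rates are achievable.

As in \cite{RNK09}, we draw all positions $t_{\ell j}$ independently and uniformly. It
suffices to show that the error probability averaged over this wiring tends to zero, since
for each $n$ some wiring is no worse than the average.

The \emph{joint type} $\bl(\bu,\bv)=(\lambda_{00},\lambda_{01},\lambda_{10},\lambda_{11})$
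lists the fractions $\lambda_{ab}$ of positions $t$ with $(u_t,v_t)=(a,b)$. For any p.m.f.\
$\bl$ on $\{0,1\}^2$, put
\begin{equation}\label{eq.Q}
Q^{\bl}(x,y)=\sum_{\substack{\ba,\bb\in\{0,1\}^c\\ \Psi(\ba)=x}}
W\big(y\,|\,\Psi(\bb)\big)\prod_{j=1}^c\lambda_{a_jb_j}.
\end{equation}
For a candidate $\bu$, let $\bZ(\bu)$ be the word formed by the $n$ pairs
$(X_\ell(\bu),Y_\ell)$. Each connection reads from $(\bu,\bv)$ an independent pair of bits
with law $\bl(\bu,\bv)$. Therefore,
\begin{equation}\label{eq.iid}
\text{given $\bV=\bv$, the letters of $\bZ(\bu)$ are i.i.d.\ with law $Q^{\bl(\bu,\bv)}$.}
\end{equation}

We single out the symmetric joint types and their laws,
\[
\bs_d=\Big(\frac{1-d}{2},\frac d2,\frac d2,\frac{1-d}{2}\Big),\qquad
Q_d=Q^{\bs_d},\qquad P=Q_0 .
\]
Thus $P$ is the law of the ideal and noisy outputs $(X,Y)$ of a sensor that reads $c$
independent fair bits, and $Q_{1/2}$ is the product of its marginals. In \cite{RNK09}, $P$
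and $Q^{\bl}$ are written $P^{\boldsymbol\gamma}_{X_iY}$, with
$\boldsymbol\gamma=(0.5,0.5)$, and $Q^{\bl}_{X_iY}$. For example, let $\Psi$ be parity and
let $W$ flip its input with probability $p$. Then $Q_d$ is the law of a fair bit and a copy
flipped with probability $\frac12\big(1-(1-2p)(1-2d)^c\big)$.

\subsection{Sensing Capacity Lower Bound}

In the theorem, ratios with denominator zero are left out, and an empty infimum is
$+\infty$. This is the reading that makes the bounds largest.

\begin{theorem}[Arbitrary Connections]\label{thm.arb}
For every distortion $D$,
\begin{equation}\label{eq.main}
C(D)\ \ge\ C^*:=\inf_{D\le d\le1}\frac{D(P\|Q_d)}{h(d)}
\ \ge\ C_{LB}(D):=
\inf_{\substack{\bl:\ \lambda_{01}+\lambda_{10}\ge D\\ \lambda_{00}+\lambda_{01}=1/2}}
\frac{D(P\|Q^{\bl})}{H(\bl)-1}.
\end{equation}
\end{theorem}

The inequality $C(D)\ge C_{LB}(D)$ is \cite[Theorem 1]{RNK09}. The second inequality in
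(\ref{eq.main}) is immediate, since $\bs_d$ meets the constraints when $d\ge D$, and
$H(\bs_d)-1=h(d)$. We prove the first.

\begin{IEEEproof}
If $D>1/2$, the all-zero guess achieves every rate, by the law of large numbers. So let
$D\le1/2$. Then $C^*\le D(P\|Q_{1/2})=I(X;Y)\le c$. Fix $0<R<C^*$ and $0<\delta\le1/2$.

Call a vector \emph{balanced} if its fraction of ones is within $\delta/2$ of $1/2$. Let
$\ct$ be the set of words in $(\cx\times\cy)^n$ in which each letter $z$ occurs between
$(1-\delta)nP(z)$ and $(1+\delta)nP(z)$ times. The detector \emph{accepts} $\bu$ if $\bu$
is balanced and $\bZ(\bu)\in\ct$. It outputs any accepted vector, or an arbitrary vector if
there is none.

\emph{The true vector is accepted.} The joint type $\bl(\bV,\bV)$ tends to $\bs_0$ in
probability. By (\ref{eq.iid}) and Chebyshev's inequality, the letter frequencies of
$\bZ(\bV)$ then tend to $P$ in probability. Letters with $P(z)=0$ never occur in
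$\bZ(\bV)$, because $P(x,y)\ge2^{-c}W(y|x)$. So $\bV$ is accepted with probability tending
to one.

\emph{A distant vector is rarely accepted.} Each word of $\ct$ has $P^n$-probability at
least $2^{-n(1+\delta)H(P)}$, so $|\ct|\le2^{n(1+\delta)H(P)}$. For any p.m.f.\ $Q$, each
such word has $Q^n$-probability at most
$\prod_zQ(z)^{(1-\delta)nP(z)}=2^{-n(1-\delta)(H(P)+D(P\|Q))}$. Hence
\begin{equation}\label{eq.typ}
Q^n(\ct)\le2^{-n\left[(1-\delta)D(P\|Q)-2\delta H(P)\right]}.
\end{equation}

Let $\bu$ and $\bv$ be balanced vectors at Hamming distance $sk\ge Dk$, with joint type
$\bl$. If their fractions of ones are $p$ and $q$, then
$|\lambda_{10}-\lambda_{01}|=|p-q|\le\delta$ and
$|\lambda_{11}-\lambda_{00}|=|p+q-1|\le\delta$. So
$\lambda_{01},\lambda_{10}\le(s+\delta)/2$ and
$\lambda_{00},\lambda_{11}\le(1-s+\delta)/2$. In other words,
\begin{equation}\label{eq.dom}
\bl\le(1+2\delta)\,\bs_d\quad\text{entrywise, where}\quad d=\frac{s+\delta}{1+2\delta}.
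\end{equation}
This $d$ lies between $s$ and $1/2$, and also in $[\delta/2,\,1-\delta/2]$. Therefore
$d\ge D$, $h(d)\ge h(s)$ and $h(d)\ge h(\delta/2)$. By (\ref{eq.Q}) and (\ref{eq.dom}),
$Q^{\bl}\le(1+2\delta)^cQ_d\le2^{3c\delta}Q_d$. Using (\ref{eq.iid}), (\ref{eq.typ}) and
$D(P\|Q_d)\ge C^*h(d)$, we get
\begin{equation}\label{eq.one}
\Pr(\bu\text{ is accepted}\mid\bV=\bv)\le2^{3c\delta n}\,Q_d^n(\ct)
\le2^{-n\left[C^*h(d)-K\delta\right]},\qquad K=4c+2H(P).
\end{equation}

\emph{Union bound.} There are $\binom{k}{sk}\le2^{kh(s)}\le2^{nRh(d)+1}$ vectors at
distance $sk$ from $\bv$, and at most $k+1$ values of $s$. So for every balanced $\bv$,
\[
\Pr(\text{some $\bu$ at distance at least $Dk$ is accepted}\mid\bV=\bv)
\le2(k+1)\,2^{-n\left[(C^*-R)h(\delta/2)-K\delta\right]}.
\]
Since $h(\delta/2)/\delta\to\infty$ as $\delta\to0$, we can choose $\delta$ to make the
bracket positive. With probability tending to one, $\bV$ is then accepted and no distant
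vector is. Thus $R$ is achievable.
\end{IEEEproof}

\subsection{Extension to Countable Output Alphabets}
\label{sec.ext}

The noise in \cite{RNK09} is specified by a p.m.f., so we note that Theorem \ref{thm.arb}
also holds for $\cy=\{1,2,\ldots\}$. Let $0<R<C^*$. Then $D(P\|Q_d)>Rh(d)$ on all of
$[D,1]$. Indeed, this could fail only if $Q_d=P$ at some $d\in\{0,1\}$. At distance $t$
from that point, (\ref{eq.Q}) would give a law at least $(1-t)^cP$. Its Kullback-Leibler
distance would be $O(t)=o(h(t))$, forcing $C^*=0$. (As before, we may assume $D\le1/2$.)

Now let the detector replace each observation $y$ by $\min(y,m)$, and let $\Delta_m(d)$ be
the value of $D(P\|Q_d)$ for this finite channel. The functions $\Delta_m$ are lower
semicontinuous. By the log-sum inequality they increase with $m$, and their limit is
$D(P\|Q_d)$. The open sets $\{d:\Delta_m(d)>Rh(d)\}$ thus increase and cover the compact
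interval $[D,1]$, so one of them covers it. For that $m$, the finite case shows that all
rates below $R$ are achievable.

\section{Sensing Capacity of the Contiguous Connections Model}
\label{sec.cont}

In this model each sensor reads a window of $c$ cyclically consecutive positions. We choose
the $n$ windows independently and uniformly. The other definitions are unchanged, and $\cy$
is finite.

\subsection{Higher Order Types}

View a pair $(\bu,\bv)$ as a circular word with letters $w_t=(u_t,v_t)$. Its
\emph{$c$-order joint type} $\bl$ is the empirical law of its $k$ windows. Thus
$\lambda_{\ba\bb}$ is the fraction of windows in which $\bu$ shows $\ba$ and $\bv$ shows
$\bb$. Define $Q^{\bl}$ by (\ref{eq.Q}), with $\lambda_{\ba\bb}$ in place of the product,
and keep $P$ as before. Then (\ref{eq.iid}) still holds.

Every such type lies in the compact set $\Lambda$ of p.m.f.s on windows under which the
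first $c-1$ letters and the last $c-1$ letters have the same law. For $\bl\in\Lambda$, let
$s(\bl)$ be the probability that $a_1\ne b_1$. Let $\bar H(\bl)\in[0,2]$ be the conditional
entropy of the last letter given the others. The following lemma is the easy half of the
standard count of Markov types \cite{Davisson81}.

\begin{lemma}[Number of Pairs]\label{lem.pairs}
For $k\ge c$, at most $4^{c-1}2^{k\bar H(\bl)}$ pairs $(\bu,\bv)$ have $c$-order joint type
$\bl$.
\end{lemma}

\begin{IEEEproof}
Draw $c-1$ letters uniformly. Then draw $k$ more, each from the conditional law under $\bl$
of a last letter given the preceding $c-1$ (any law, where this is undefined). For each
pair of type $\bl$, the outcome $w_1\cdots w_kw_1\cdots w_{c-1}$ has probability
$4^{-(c-1)}2^{-k\bar H(\bl)}$. These outcomes are distinct, so their probabilities sum to
at most one.
\end{IEEEproof}

We count pairs because the error probability is averaged over $\bV$. The bound for one
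fixed vector in \cite[Lemma 1]{RNK09} is not needed, and it can fail as stated there. For
$c=2$, the periodic vectors $00110011\cdots$ and $01100110\cdots$ have $\bar H=0$ and
uniform window frequencies. That lemma would bound the size of a nonempty set by $2^{-k}$
times a polynomial in $k$.

\subsection{Sensing Capacity Lower Bound}

Let $\Lambda_\delta$ be the set of $\bl\in\Lambda$ with $s(\bl)\ge D$ whose two marginals,
the laws of $\ba$ and of $\bb$, have all entries between $(1-\delta)2^{-c}$ and
$(1+\delta)2^{-c}$.

\begin{theorem}[Contiguous Connections]\label{thm.cont}
A rate $R>0$ is achievable at distortion $D$ if
\[
D(P\|Q^{\bl})>R\big(\bar H(\bl)-1\big)\qquad\text{for all }\bl\in\Lambda_0 .
\]
\end{theorem}

This gives \cite[Theorem 2]{RNK09} with its denominator cleared, which is the form
evaluated in \cite[Section V-C]{RNK09}. Every member of $\Lambda_0$ meets the constraints
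of that theorem, and its denominator there equals $\bar H(\bl)-1$.

\begin{IEEEproof}
The function
\[
f(\bl,\delta)=(1-\delta)D(P\|Q^{\bl})-2\delta H(P)-R\big(\bar H(\bl)-1\big)
\]
is lower semicontinuous on $\Lambda\times[0,1/2]$. For some $\delta\in(0,1/2]$ we have
$f(\bl,\delta)\ge\delta$ on all of $\Lambda_\delta$. Otherwise, counterexamples with
$\delta\to0$ would have a limit point $\bl\in\Lambda_0$ with $f(\bl,0)\le0$, against the
hypothesis.

Use the detector of Theorem \ref{thm.arb} with this $\delta$, now calling a vector balanced
if all its window frequencies lie between $(1-\delta)2^{-c}$ and $(1+\delta)2^{-c}$.
Disjoint windows of $\bV$ are independent, so each window frequency has mean $2^{-c}$ and
variance at most $2c/k$. As before, it follows that $\bV$ is accepted with probability
tending to one.

Two balanced vectors at distance at least $Dk$ have their joint type in $\Lambda_\delta$,
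and there are at most $(k+1)^{4^c}$ joint types. Summing over these types, and using
(\ref{eq.iid}), (\ref{eq.typ}) and Lemma \ref{lem.pairs}, the probability that $\bV$ is
balanced and some distant vector is accepted is at most
\[
\sum_{\bl}2^{-k}\,4^{c-1}2^{k\bar H(\bl)}\,(Q^{\bl})^n(\ct)
\ \le\ 4^c\sum_{\bl}2^{-nf(\bl,\delta)}
\ \le\ 4^c(k+1)^{4^c}2^{-n\delta}.
\]
This tends to zero, so $R$ is achievable.
\end{IEEEproof}

\section{Conclusions and Discussion}

The sensing capacity theorem follows from typical set detection. Dependence between
codewords changes the law against which a wrong candidate is tested, from $P_XP_Y$ to
$Q^{\bl}$, and this is why a Kullback-Leibler distance replaces the mutual information.
With arbitrary connections, testing only balanced candidates reduces the union bound to a
sum over Hamming distances. It also removes the asymmetric joint types from the bound of
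\cite{RNK09}.

The longer argument of \cite{RNK09} yields a Gallager error exponent for the
maximum-likelihood detector, which ours does not. We have also not reproved the variants
given there for other target distributions, mixed sensor classes and two-dimensional
fields, and we make no claim that $C^*$ equals the sensing capacity.

\end{document}
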